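# The Seiberg–Witten invariant and the geometric genus of a weighted homogeneous surface singularity: a proof by the Todd class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Némethi and Nicolaescu proved that the geometric genus of a normal surface singularity with a good $\mathbb C^*$-action and rational homology sphere link equals a normalized Seiberg–Witten invariant of the link. We give a short proof that uses no Dedekind sums and no formula for the geometric genus or for $K^2$. The main observation is that the plumbing formula for the Casson–Walker invariant is, up to a signature term, the Pontryagin part of the Todd class of the resolution. The theorem then comes down to the expansion $x/(1-e^{-x})=\exp(x/2-x^2/24+\cdots)$.

## 1. Introduction

Let $X=\operatorname{Spec}A$ be a normal affine surface with a good $\mathbb C^*$-action, so that $A=\bigoplus_{l\ge0}A_l$ and $A_0=\mathbb C$. Let $M$ be the link of the vertex and $p_g$ its geometric genus. For a resolution, let $K$ be the canonical cycle and $\#\mathcal V$ the number of exceptional curves. The sum $K^2+\#\mathcal V$ does not depend on the resolution. Write $\mathbf{sw}^0_M(\sigma_{can})$ for the modified Seiberg–Witten invariant of the canonical $\mathrm{spin}^c$ structure.

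**Theorem** (Némethi–Nicolaescu [NN2]). *If $M$ is a rational homology sphere, then*
$$\mathbf{sw}^0_M(\sigma_{can})-\frac{K^2+\#\mathcal V}{8}=p_g .$$

The hypothesis on $M$ is the standing assumption of [NN2].

### Earlier proofs

For integral homology spheres the theorem is equivalent to the Casson invariant formula of Fintushel–Stern [FS] and Neumann–Wahl [NW].

The proof in [NN2] writes every term in Seifert invariants. It uses Pinkham's formula for $p_g$ [P], and Dedekind-sum formulas for the Casson–Walker invariant and for $K^2+\#\mathcal V$. It expresses the Reidemeister–Turaev torsion as the limit of a difference of two series. It then computes the Laurent expansions of both series and matches the resulting expressions.

Later proofs come from larger theories.

- Némethi [N1] computes the Heegaard Floer homology of a class of plumbed manifolds that includes these links.
- Némethi–Okuma [NO] prove the identity for all splice quotients. So do Braun–Némethi [BN], by combining a surgery formula with Okuma's recursion for $p_g$.
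- The surgery formula also underlies the description of the Seiberg–Witten invariant as a periodic constant [N2, LN].

For the theorem above, the most direct earlier proof that I know is the original one.

### What is new

The theorem is not new. The contribution is the proof, and specifically expansion (B) in §3, in which $p_g$, $K^2$ and the Casson–Walker invariant all come out of one Todd class.

This removes the following parts of the original argument (numbered as in the January 2002 version of [NN2]):

- Pinkham's formula for $p_g$;
- the Seifert-invariant formulas for $K^2+\#\mathcal V$, the Casson–Walker invariant and $|H_1(M)|$, and with them all Dedekind sums and continued fractions;
- both Laurent expansions (Propositions 3.6 and 3.8) and the final matching of terms.

From topology we quote three formulas, valid for every negative definite plumbed rational homology sphere. They are the general forms of the topological inputs of [NN2], and they do not involve $p_g$. From singularity theory we quote the shape of the equivariant resolution. Everything else is proved below.

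One step is shared with [NN2]. Expansion (A) is the Hilbert series computation of Neumann [Ne], who credits Zagier with the idea. We reprove it by counting divisors. The method for (B) is the holomorphic Lefschetz formula [AS] with localization [AB]. We verify the case we need directly, so no equivariant theory is assumed. That characteristic classes encode Dedekind sums is a classical theme; see [HZ, Po].

## 2. Notation and quoted facts

### The resolution

After dividing all degrees by their greatest common divisor, we may assume that the action is effective. Let $S\to X$ be the standard equivariant resolution [OW, P]. It is obtained from the weighted blow-up of the vertex by resolving the cyclic quotient singularities.

The exceptional curves $E_v$, $v\in\mathcal V$, form a star-shaped normal crossing configuration with central curve $E_0$ and $\nu\ge0$ legs. They are all rational, since $M$ is a rational homology sphere. Put $b=-E_0^2$. There is an invariant retraction $q:S\to E_0$ with the following properties.

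**(R1)** The curve $E_0$ is fixed pointwise. It has an invariant Zariski open neighbourhood $S_0$ such that $q:S_0\to E_0$ is a line bundle of degree $-b$. Linear coordinates on its fibres are homogeneous of degree $1$.

**(R2)** For $1\le i\le\nu$, the $i$-th leg lies in a fibre of $q$. That fibre is a normal crossing chain, consisting of the leg followed by a curve $C_i\cong\mathbb A^1$. The set $S\setminus S_0$ is the union of those curves of the chains that do not meet $E_0$.

**(R3)** At each point $z$ where two curves of a chain cross, there are homogeneous local coordinates $x,y$ of degrees $a_z>0>a'_z$. The curve nearer to $E_0$ is $\{x=0\}$ and the farther one is $\{y=0\}$.

Let $C_0$ be one of the remaining fibres of $q$, and let $E_1,\dots,E_\nu$ be the last curves of the legs. For $0\le i\le\nu$, the curve $C_i$ meets $E_i$ once, transversally, and meets no other exceptional curve.

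Put $\epsilon_v=2-\delta_v$, where $\delta_v$ is the valency of $v$. Then $\epsilon_0=2-\nu$ and $\epsilon_1=\dots=\epsilon_\nu=1$, and all other $\epsilon_v$ vanish. In particular $\sum\epsilon_v=2$.

Define rational cycles $E_v^*$ by $E_v^*\cdot E_v=-1$ and $E_v^*\cdot E_w=0$ for $w\ne v$. Then
$$H:=H_1(M,\mathbb Z)=\Big(\bigoplus\mathbb ZE_v^*\Big)\Big/\Big(\bigoplus\mathbb ZE_v\Big).$$
We write $H$ multiplicatively and put $g_v=[E_v^*]$. Let $m(D)$ denote the coefficient of $E_0$ in a $\mathbb Q$-divisor $D$, and put $m_v=m(E_v^*)>0$. Finally, for a character $\rho$ of $H$, set
$$Z_\rho(t)=\prod_{i=0}^\nu\big(1-\rho(g_i)\,t^{m_i}\big)^{-\epsilon_i},
\qquad\text{and let}\qquad
\Pi=\sum_{v}E_v^2+\sum_{i=0}^\nu\epsilon_i\,(E_i^*)^2 .$$

### The three topological formulas

Let $\mathcal T=\mathcal T_{M,\sigma_{can}}(1)$ be the sign-refined Reidemeister–Turaev torsion at the identity of $H$. Let $\lambda$ be the Casson–Walker invariant in Lescop's normalization, so that $\lambda=-1$ for the link of $E_8$.

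**(T1)** (Nicolaescu [Ni, Theorem 2.4].) $\ \mathbf{sw}^0_M(\sigma_{can})=\mathcal T-\lambda/|H|$.

**(T2)** (Raţiu, Lescop; see [NN1, 5.3].) $\ -24\lambda/|H|=\Pi+3\,\#\mathcal V$.

**(T3)** ([NN1, 5.7], from Turaev's surgery formula.) For $\rho\neq1$ the function $Z_\rho(t)$ has a finite limit at $t=1$, and
$$\mathcal T=\frac1{|H|}\sum_{\rho\ne1}\lim_{t\to1}Z_\rho(t).$$

All three are also stated in [BN, §3], where the Seiberg–Witten invariant has the opposite sign. The January 2002 version of [NN2] uses the opposite sign for $\lambda$, and the same $\mathbf{sw}^0$ as ours.

For a general graph, the exponents of $t$ in (T3) must be taken with respect to a vertex $v$ such that $\rho(g_w)\ne1$ for $w=v$ or for some neighbour $w$ of $v$. In our case the central vertex always qualifies. Indeed, the relations $[E_v]=1$ along the legs show that $g_0$ and its neighbours generate $H$.

## 3. Proof of the theorem

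By (T1) and (T2), $\mathbf{sw}^0_M(\sigma_{can})=\mathcal T+\Pi/24+\#\mathcal V/8$. So the theorem says that
$$\mathcal T=p_g+\frac{K^2}{8}-\frac{\Pi}{24}. \tag{1}$$

Let $P=\sum_l(\dim A_l)\,t^l$ be the Hilbert series, and put $t=e^{-s}$. In §4 and §5 we show that, as $s\to0$,
$$P=\frac{Z_1}{|H|}+\mathcal T+O(s), \tag{A}$$
$$P=c\,Z_1+p_g+\frac{K^2}{8}-\frac{\Pi}{24}+O(s)\quad\text{for some constant }c. \tag{B}$$

Since $\sum\epsilon_i=2$, the function $Z_1$ has a double pole at $s=0$. Comparing (A) with (B) therefore forces $c=1/|H|$. The terms containing $Z_1$ then cancel, and (1) follows. $\qquad\blacksquare$

## 4. Proof of (A)

Fix a rational linear fibre coordinate $u$ on $S_0$. By (R1), the homogeneous rational functions of degree $l$ are the functions $u^l\,q^*\varphi$ with $\varphi\in\mathbb C(E_0)^*$. They have order $l$ along $E_0$.

**Lemma 1.** *Let $D$ be an invariant divisor on $S$ with $D\cdot E_v=0$ for all $v$. Then $D$ is the divisor of a homogeneous rational function of degree $m(D)$.*

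*Proof.* Put $l=m(D)$. On $S_0$, the divisor $D-l\operatorname{div}u$ equals $q^*B$ for some divisor $B$ on $E_0$. The remainder $R=D-l\operatorname{div}u-q^*B$ is supported on the chains. It has coefficient zero on $E_0$ and on the first curve of each chain.

Also $R\cdot E_v=0$ for $v\neq0$. Going outward along a chain, each of these equations forces the next coefficient to vanish. Hence $R=0$.

Now $\deg B=D\cdot E_0=0$. Since $E_0\cong\mathbb P^1$, we have $B=\operatorname{div}\varphi$ for some $\varphi$, and $D=\operatorname{div}(u^lq^*\varphi)$. $\square$

Identify invariant divisors on $X$ with their strict transforms on $S$. For such a divisor $D$, let $D^\sharp\in\bigoplus\mathbb ZE_v^*$ be the cycle for which $D+D^\sharp$ is orthogonal to every $E_v$. Define a homomorphism to $H\times t^{\mathbb Q}$ by
$$\mu(D)=[D^\sharp]\,t^{m(D^\sharp)},\qquad\text{so that}\qquad \mu_i:=\mu(C_i)=g_i\,t^{m_i}.$$
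By Lemma 1, $\mu(D)=t^l$ if and only if $D$ is the divisor on $X$ of a homogeneous rational function of degree $l$.

For a divisor $B$ on $E_0$, let $F(B)$ be the non-compact part of $q^*B$. The divisors on $X$ of the functions of degree $0$ are the $F(B)$ with $\deg B=0$. It follows that $\mu(F(B))=\mu_0^{\deg B}$ for every $B$. In particular $\mu_i^{\alpha_i}=\mu_0$, where $\alpha_i$ is the multiplicity of $C_i$ in its fibre.

Every effective invariant divisor on $X$ can be written uniquely as
$$F(B)+\sum_{i=1}^\nu r_iC_i,\qquad B\ge0,\quad 0\le r_i<\alpha_i .$$
Call $(n,r)=(\deg B,r_1,\dots,r_\nu)$ its *type*. Two such divisors have the same type exactly when they differ by the divisor of a function of degree $0$.

So the nonzero spaces $A_l$ correspond bijectively to the types with $\mu_0^n\prod\mu_i^{r_i}=t^l$. If $f\in A_l$ has the divisor displayed above, then $A_l=f\cdot q^*H^0(E_0,\mathcal O(B))$, which has dimension $n+1$. Therefore $P$ is the coefficient of $1\in H$ in
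$$\sum_{(n,r)}(n+1)\,\mu_0^n\prod_{i=1}^\nu\mu_i^{r_i}
=\frac1{(1-\mu_0)^2}\prod_{i=1}^\nu\frac{1-\mu_0}{1-\mu_i}
=\prod_{i=0}^\nu(1-\mu_i)^{-\epsilon_i}.$$
Averaging over characters gives $P=\frac1{|H|}\sum_\rho Z_\rho$. With (T3), this proves (A). $\square$

## 5. Proof of (B)

### A sum over the fixed locus

Let $D$ be an invariant divisor on $S$. For a fixed point $z$, let $w_z(D)$ be the degree of a homogeneous local equation of $D$ at $z$. This is well defined, because a homogeneous unit at a fixed point has degree $0$. For $z\in E_0$ it equals $m(D)$.

Let $\eta$ be a symbol with $\eta^2=0$, and define
$$D|_z=w_z(D)\,s,\qquad D|_{E_0}=m(D)\,s+(D\cdot E_0)\,\eta .$$
Extend these substitutions to $\mathbb Q$-divisors, and then to power series $\Phi$ in $s$ and finitely many invariant divisors. Put
$$\int\Phi=\Big(\text{coefficient of $\eta$ in }\ \frac{\Phi|_{E_0}}{s-b\eta}\Big)+\sum_z\frac{\Phi|_z}{a_za'_z\,s^2},$$
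where $z$ runs over the crossing points in (R3). This is the usual localization integral, written out. It is $\mathbb Q[[s]]$-linear.

**Lemma 2.**

1. *Under $\int$ one may replace $C_i$ by $m_is-E_i^*$.*
2. *The integral of a product of $k\geq0$ divisors is a constant multiple of $s^{k-2}$.*
3. *$\int E_v=0$, and $\int E_vE_w$ is the intersection number $E_v\cdot E_w$.*

*Proof.* The divisor of a homogeneous function of degree $l$ restricts to $ls$ everywhere. So (1) follows from Lemma 1, applied to an integral multiple of $C_i+E_i^*$. Part (2) holds by homogeneity. For $v=0$, part (3) is immediate from $E_0|_{E_0}=s-b\eta$.

For $v\ne0$, the curve $E_v$ has two fixed points: $z$, nearer to or on $E_0$, and $z'$. Let $\xi$ be an affine coordinate on $E_v$ with its zero at $z$ and its pole at $z'$, and let $a$ be its degree. The coordinate $1/\xi$ at $z'$ has degree $-a$. The definition gives
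$$\int E_v\,\Phi=\frac{\Phi|_z-\Phi|_{z'}}{as}.$$
This includes the case $z\in E_0$, where $E_v|_{E_0}=\eta$ and $a=1$. Taking $\Phi=1$ gives $\int E_v=0$.

Now let $f,f'$ be homogeneous local equations of $E_w$ at $z,z'$. On $E_v$, the ratio $f/f'$ is the transition function of $\mathcal O(E_w)|_{E_v}$, so it is a constant multiple of $\xi^{E_v\cdot E_w}$. Comparing degrees gives $E_w|_z-E_w|_{z'}=as\,(E_v\cdot E_w)$, as required. $\square$

### The Todd class

Put $\operatorname{td}(x)=x/(1-e^{-x})$ and
$$\Theta=\prod_{v}\operatorname{td}(E_v)\ \prod_{i=0}^\nu\operatorname{td}(C_i)^{\epsilon_i}.$$
This product plays the role of the equivariant Todd class of $S$. For an invariant Zariski open set $U\subset S$, let
$$\chi(U)=\sum_{j,l}(-1)^j\dim H^j(U,\mathcal O)_l\;t^l,$$
whenever these dimensions are finite. We have $H^0(S,\mathcal O)=A$ and $\dim H^1(S,\mathcal O)=p_g$, and the higher cohomology vanishes. Hence
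$$\chi(S)=P-p_g+O(s). \tag{2}$$

**Lemma 3.** $\ \chi(S)=\int\Theta$.

*Proof.* By (R1) and Riemann–Roch on $\mathbb P^1$, we have $\chi(S_0)=\sum_{l\ge0}(1+bl)\,t^l$.

For a crossing point $z$, let $\ell_z\cong\mathbb A^1$ be the curve $\{y=0\}$ through $z$, with its other fixed point removed if it has one. By (R2), $S$ is built from $S_0$ by adding the lines $\ell_z$ one at a time, going outward along the chains. Each intermediate set is open.

Consider one step $\iota:U\hookrightarrow U'=U\cup\ell_z$. The map $\iota$ is affine, so $\iota_*\mathcal O_U$ has the same cohomology as $\mathcal O_U$. The sheaf $\iota_*\mathcal O_U/\mathcal O_{U'}$ is filtered by pole order, with quotients $\mathcal O(k\ell_z)|_{\ell_z}$ for $k\ge1$. These are line bundles on an affine line. So they have no higher cohomology, and their sections have bases with the degrees of $x^jy^{-k}$, $j\ge0$. Thus
$$\chi(U')-\chi(U)=-\sum_{j\ge0,\;k\ge1}t^{ja_z-ka'_z}=\frac1{(1-t^{a_z})(1-t^{a'_z})}.$$
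This is the term of $z$ in $\int\Theta$, because only the two curves through $z$ contribute to $\Theta|_z=\operatorname{td}(a_zs)\operatorname{td}(a'_zs)$.

It remains to identify the term of $E_0$. The $\nu$ neighbours of $E_0$ and the fibre $C_0$ each restrict to $\eta$. Together they contribute $\operatorname{td}(\eta)^{\nu+\epsilon_0}=\operatorname{td}(\eta)^2=1+\eta$. Hence
$$\frac{\Theta|_{E_0}}{s-b\eta}=\frac{1+\eta}{1-te^{b\eta}}=\sum_{l\ge0}(1+\eta)(1+bl\eta)\,t^l .$$
The coefficient of $\eta$ here is $\chi(S_0)$. $\square$

### Reading off (B)

Substitute $C_i=m_is-E_i^*$ in $\Theta$, as Lemma 2(1) allows. Write the result as $\Theta_0+\Theta_1+\Theta_2+\cdots$, where $\Theta_k$ is a form of degree $k$ in the $E_v$ with coefficients in $\mathbb Q[[s]]$.

Since $\sum\epsilon_i=2$, the term $\Theta_0=\prod_i\operatorname{td}(m_is)^{\epsilon_i}$ is a constant multiple of $s^2Z_1$. Lemma 2 therefore gives, for some constant $c$,
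$$\int\Theta_0=c\,Z_1,\qquad\int\Theta_1=0,\qquad\sum_{k\ge3}\int\Theta_k=O(s).$$

By Lemma 2(3), $\int\Theta_2$ is found, up to $O(s)$, by setting $s=0$ and reading products as intersection numbers. From $\operatorname{td}(x)=\exp(x/2-x^2/24+\cdots)$ we get
$$\Theta|_{s=0}=\exp\Big(\frac12\Big(\sum_vE_v-\sum_i\epsilon_iE_i^*\Big)-\frac1{24}\Big(\sum_vE_v^2+\sum_i\epsilon_i(E_i^*)^2\Big)+\cdots\Big).$$
The first inner bracket is $-K$ by adjunction, since its intersection with $E_w$ is $E_w^2+\delta_w+\epsilon_w=E_w^2+2$. The second is the expression that defines $\Pi$. Hence
$$\int\Theta=c\,Z_1+\frac{K^2}{8}-\frac{\Pi}{24}+O(s).$$
Together with (2) and Lemma 3, this is (B). $\square$

## 6. Remarks

**Scope.** The proof makes no Gorenstein assumption and allows any number of legs. Cyclic quotient singularities need no separate treatment. Substituting Pinkham's formula for $p_g$ into the theorem recovers its purely topological form [NN2, Theorem 3.1].

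**Two checks of the signs in (1).**

- For $x^2+y^3+z^7=0$, the central curve has self-intersection $-1$ and the legs are single curves with self-intersections $-2,-3,-7$. Here $H$ is trivial, so $\mathcal T=0$. Also $K^2=-4$ and $\Pi=-13+42-(11+5+1)=12$. Identity (1) gives $p_g=\frac48+\frac{12}{24}=1$.
- For $D_4$, we have $K=0$ and $\Pi=-8+2-3=-9$. Each of the three nontrivial characters has $Z_\rho=1/(1+t)$, so $\mathcal T=\frac38$. Identity (1) gives $p_g=\frac38-\frac9{24}=0$.
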